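\documentclass[letterpaper,reqno,12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{convention}{Convention}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fpt}{\mathrm{fpt}}
\newcommand{\gap}{\mathrm{gap}}
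\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTid}{\mathcal{T}^{\mathrm{id}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\title[The effective ascending chain condition]{On the effective ascending chain condition for $F$-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sato proved that $F$-pure thresholds on regular local rings of fixed dimension and characteristic satisfy the ascending chain condition.
His proof gives no bound on how closely a threshold can approach a given rational number from below.
In this paper, we prove an explicit bound and show that it is essentially optimal.
In dimension $d \ge 3$, the smallest gap below a rational number with denominator at most $b$ is $1/A_d(\Theta(b))$, where $A_d$ is the $d$-th function in the Ackermann hierarchy.
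In particular, the ascending chain condition is effective, but it admits no primitive recursive bound.
Our bound holds for all ideals on sharply $F$-pure pairs of bounded embedding dimension and of bounded index prime to the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The ascending chain condition for log canonical thresholds is one of the basic finiteness theorems of birational geometry in characteristic zero.
It was proved on smooth varieties by de Fernex, Ein and Musta\c{t}\u{a} (\cite{dFEM10}) and in general by Hacon, M\textsuperscript{c}Kernan and Xu (\cite{HMX14}).
It says that, in a fixed dimension, there is a gap below every positive number which contains no threshold.
The size of these gaps has been part of the problem from the beginning.
For example, Koll\'{a}r expected that the gap below $1$ on smooth $d$-folds is given by Sylvester's sequence, so that its inverse is doubly exponential in $d$ (see \cite[Section 8]{Kol97}).

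This paper determines the size of the gaps for \textit{$F$-pure thresholds}, the positive characteristic counterparts of log canonical thresholds introduced in \cite{TW04}.
As in \cite{Sat20}, let $\TT_{d,p}$ be the set of $F$-pure thresholds of proper principal ideals on $d$-dimensional $F$-finite regular local rings of characteristic $p$.
We write $\TTid_{d,p}$ for the larger set obtained by allowing all proper ideals.
The following theorem settled a conjecture of Blickle, Musta\c{t}\u{a} and Smith (\cite[Conjecture 4.4]{BMS09}).

\begin{thm}[\textup{\cite[Theorem 1.2]{Sat19}}]\label{1.1}
The sets $\TT_{d,p}$ and $\TTid_{d,p}$ satisfy the ascending chain condition.
\end{thm}

For a subset $\TT \subseteq \R_{\ge 0}$ containing $0$, a number $t>0$ and an integer $b>0$, we set
\begin{align*}
\gap(\TT,t) &:= t-\sup\{ \lambda \in \TT \mid \lambda<t \}, \\
G(\TT,b) &:= \sup\{ 1/\gap(\TT,t) \mid t \in \Q_{>0} \textup{ has denominator at most } b \}.
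\end{align*}
Since $\TT_{d,p}$ is a closed set of rational numbers (\cite[Theorem 1.2]{BMS09}), it satisfies the ascending chain condition if and only if $G(\TT_{d,p},b)$ is finite for every $b$.
The proof of Theorem \ref{1.1}, like the study of accumulation points in \cite{Sat20}, uses ultraproducts and yields no estimate.

\begin{ques}\label{1.2}
Is there an explicit bound for $G(\TT_{d,p},b)$? What is its order of growth?
\end{ques}

The answer is expressed by the \emph{Ackermann hierarchy}
\[
A_1(n):=2n, \qquad A_{k+1}(n):=\underbrace{A_k(A_k(\cdots A_k}_{n \textup{ times}}(1) \cdots )).
\]
Thus $A_2(n)=2^n$, and $A_3(n)$ is a tower of twos of height $n$.
Our main theorem says that each additional dimension moves the gaps exactly one level up this hierarchy.

\begin{thm}[Corollary \ref{lower} and Corollary \ref{upper}]\label{1.3}
Let $p$ be a prime number and let $d \ge 3$ and $b \ge p^4$ be integers. Then
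\[
A_d(\lfloor b/p^4 \rfloor) \le G(\TT_{d,p},b) \le G(\TTid_{d,p},b) \le A_d(7pd^2b).
\]
In particular, for each $p$, the function $G(\TT_{d,p},b)$ of $d$ and $b$ has a computable upper bound, but no primitive recursive one.
\end{thm}

For the lower bound, we construct explicit polynomials over $\F_p$.
Their monomials encode the steps of a very long walk in $\Z^d$, and the base $p$ expansion of the threshold is periodic for as long as the walk lasts.

The upper bound holds on singular rings as well.
The next theorem is an effective form of the ascending chain condition in bounded embedding dimension, which was proved in \cite{Sat21}.

\begin{thm}[Theorem \ref{effective}]\label{1.4}
Let $d \ge 3$ and $e \ge 1$ be integers.
Let $(R,\D)$ be a sharply $F$-pure pair of characteristic $p$ such that $R$ has embedding dimension at most $d$ and $(p^e-1)(K_R+\D)$ is Cartier.
If a proper ideal $\fa \subsetneq R$ and integers $a,b>0$ satisfy $\fpt(R,\D;\fa)<a/b$, then
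\[
\fpt(R,\D;\fa) \le \frac{a}{b}-\frac{1}{A_d(7p^ed^2b)}.
\]
\end{thm}

The proof is elementary.
A threshold slightly below $a/b$ produces a long decreasing sequence of $F$-jumping numbers.
We label these numbers by monomials in $d$ variables, in such a way that the degrees are controlled and no label divides a later one.
A quantitative form of Dickson's lemma then bounds the length of the sequence.
As an application, we obtain an effective and essentially optimal $\m$-adic semicontinuity theorem for $F$-pure thresholds (Corollary \ref{madic}).

Finally, we fix the number $t$ and let the dimension grow.
Ackermannian behavior occurs at every rational number, for instance at $t=1$.
For principal ideals it occurs unless it is excluded by the intervals free of thresholds found in \cite[Proposition 4.3]{BMS09}; for instance, it occurs at $t=1/p$.

\begin{thm}[Theorem \ref{fixed ideal} and Theorem \ref{fixed principal}]\label{1.5}
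Let $p$ be a prime number and $t>0$ be a rational number.
\begin{enumerate}
\item[$(1)$] There is an integer $c$ such that for all sufficiently large $d$,
\[
A_{d-c}(3) \le \frac{1}{\gap(\TTid_{d,p},t)} \le A_{d+2}(3).
\]
\item[$(2)$] Assume that $t \le 1$.
If $p^nt-\lceil p^nt \rceil+1>t$ for every $n \ge 1$, then the same assertion holds for $\TT_{d,p}$.
Otherwise, $\gap(\TT_{d,p},t)$ has a positive lower bound independent of $d$.
\end{enumerate}
\end{thm}

Several ingredients have a history.
The action of the maps $\lambda \mapsto p^e\lambda-m$ on $F$-jumping numbers was exploited in \cite{BMS08}, \cite{BMS09} and \cite{KLZ09}, and the passage from a singular ring to an ambient regular ring is as in \cite{Sat21}.
Ackermannian bounds for Dickson's lemma and for chains of ideals are classical (\cite{McA84}, \cite{Mor92}, \cite{FFSS11}); we adapt the usual argument in order to reach the exact level of the hierarchy.
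Our walk is modeled on the nested loops by which Petri nets compute the Ackermann function (\cite{MM81}).
The digit-by-digit analysis of sums of monomials appears in \cite{Her15} and \cite{HTW20}, and that of general forms in \cite{SV23}.

\begin{convention}
We write $\Np$ for the set of positive integers and $\one:=(1,\dots,1)$.
For $v,v' \in \Z^d$, we set $|v|:=\sum_i v_i$, and $v \le v'$ means that $v_i \le v'_i$ for all $i$.
The $n$-th iterate of a map $H$ is denoted by $H^n$.
\end{convention}

\section{Preliminaries}

\subsection{$F$-pure thresholds}

By a \emph{pair} $(R,\D)$ we mean an $F$-finite Noetherian normal local ring $(R,\m)$ of characteristic $p>0$ together with an effective $\Q$-Weil divisor $\D$ on $\Spec R$.

\begin{defn}
Let $(R,\D)$ be a pair, $\fa \subseteq R$ be an ideal and $t \ge 0$ be a real number.
\begin{enumerate}
\item[$(1)$] We call $(R,\D,\fa^t)$ \emph{sharply $F$-pure} if, for some $e>0$, some map in $\Hom_R(F^e_*R(\lceil (p^e-1)\D \rceil),R)$ sends $F^e_*\fa^{\lceil t(p^e-1) \rceil}$ onto $R$.
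When this holds for $t=0$, we call $(R,\D)$ sharply $F$-pure.
\item[$(2)$] If $(R,\D)$ is sharply $F$-pure and $\fa \neq R$, the \emph{$F$-pure threshold} $\fpt(R,\D;\fa)$ is the supremum of all $t \ge 0$ such that $(R,\D,\fa^t)$ is sharply $F$-pure.
\end{enumerate}
\end{defn}

When $R$ is regular and $\D=0$, we write $\fpt(\fa)$, or $\fpt(f)$ if $\fa=(f)$.
Thresholds in a polynomial ring are always taken in the local ring at the origin.

\begin{lem}[\textup{\cite[Section 3 and Proposition 4.3]{BMS09}}]\label{fpt basic}
Let $(R,\m)$ be a $d$-dimensional $F$-finite regular local ring of characteristic $p$, let $\fa \subseteq \m$ be an ideal and let $0 \neq f \in \m$.
\begin{enumerate}
\item[$(1)$] $\fpt(\fa)=\lim_{n \to \infty} p^{-n}\max\{ m \ge 0 \mid \fa^m \not\subseteq \m^{[p^n]} \}$.
\item[$(2)$] For integers $m \ge 0$ and $n \ge 1$, we have $f^m \notin \m^{[p^n]}$ if and only if $m/p^n<\fpt(f)$.
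\item[$(3)$] $\fpt(\fa+\m^N) \le \fpt(\fa)+d/N$ for every integer $N>0$.
\item[$(4)$] For integers $n \ge 1$ and $0 \le m<p^n$, the number $\fpt(f)$ does not lie in the open interval $(m/p^n,\, m/(p^n-1))$.
\end{enumerate}
\end{lem}

The next lemma is a standard consequence of Fedder's description of $p^{-e}$-linear maps.

\begin{lem}\label{Fedder}
Let $(R,\D)$ be a sharply $F$-pure pair such that $R$ has embedding dimension at most $d$ and $(q-1)(K_R+\D)$ is Cartier, where $q=p^e>1$.
Let $\fa \subsetneq R$ be an ideal.
Then there exist a field $k$ of characteristic $p$, an element $u \in S:=k[[x_1,\dots,x_d]]$ and an ideal $\fb \subseteq \n:=(x_1,\dots,x_d)$ generated by $d$ elements such that
\[
\fpt(R,\D;\fa)=\limsup_{n \to \infty} \frac{1}{q^n}\min\left\{ m \ge 0 \ \middle|\ u^{1+q+\dots+q^{n-1}}\fb^m \subseteq \n^{[q^n]} \right\}.
\]
\end{lem}

\begin{proof}
By \cite[Theorem 3.11]{Sch09}, there is a map $\phi: F^e_*R \to R$ whose $n$-th iterate generates the $F^{en}_*R$-module $\Hom_R(F^{en}_*R((q^n-1)\D),R)$ for every $n \ge 1$.
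If sharp $F$-purity is witnessed by an exponent $e'$, then it is witnessed by every multiple of $e'$, as one sees by iterating the map.
In particular, $\phi$ is surjective.

Let $\nu_n$ be the largest integer $m$ with $\phi^n(F^{en}_*\fa^m)=R$.
If $(R,\D,\fa^t)$ is sharply $F$-pure, then $\nu_n \ge t(q^n-1)$ for infinitely many $n$.
Conversely, $(R,\D,\fa^t)$ is sharply $F$-pure for $t=\nu_n/(q^n-1)$.
Hence $\fpt(R,\D;\fa)=\limsup_n \nu_n/q^n$.

Write $\widehat{R}$ as a quotient of $S=k[[x_1,\dots,x_d]]$, where $k=R/\m$, and let $\fb$ be the preimage of $\fa\widehat{R}$.
By \cite[Lemma 1.6]{Fed83}, the completion of $\phi$ is induced by $\Phi(F^e_*(u \cdot -))$ for some $u \in S$, where $\Phi$ is a generator of $\Hom_S(F^e_*S,S)$, and
\[
\phi^n(F^{en}_*\fa^m) \neq R \iff u^{1+q+\dots+q^{n-1}}\fb^m \subseteq \n^{[q^n]}.
\]
This proves the formula, except for the bound on the number of generators of $\fb$.

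The last inclusion is not affected by enlarging $k$, so we may assume that $k$ is infinite.
Then $\fb$ has a reduction $\fb'$ generated by $d$ elements (\cite[Section 8.3]{HS06}).
There is an integer $m_0$ such that $\fb^{m+m_0} \subseteq (\fb')^m \subseteq \fb^m$ for all $m$, so replacing $\fb$ by $\fb'$ does not change the limit superior.
\end{proof}

\subsection{Base $p$ expansion}\label{expansion}

Every $t \in (0,1]$ has a unique expansion $t=\sum_{n \ge 1} t^{(n)}p^{-n}$ with digits $t^{(n)} \in \{0,\dots,p-1\}$, infinitely many of which are non-zero.
For $n \ge 0$, we define the \emph{$n$-th tail} of $t$ by
\[
\sigma_n(t):=\sum_{m>n} t^{(m)}p^{n-m}=p^nt-\lceil p^nt \rceil+1 \in (0,1].
\]
If $t$ is rational, then its digits are eventually periodic and it has only finitely many distinct tails.

\subsection{The Ackermann hierarchy}

Recall that $A_1(n)=2n$ and $A_{k+1}(n)=A_k^n(1)$.

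\begin{lem}\label{Ack}
Let $k,n \ge 1$ be integers.
\begin{enumerate}
\item[$(1)$] $A_k$ is strictly increasing, and $A_{k+1}(n+1)=A_k(A_{k+1}(n))$.
\item[$(2)$] $2n \le A_k(n) \le A_{k+1}(n)$. In particular, $A_k(n) \ge 2^n$ if $k \ge 2$, and $A_k(n+1) \ge 2^{A_k(n)}$ if $k \ge 3$.
\item[$(3)$] $A_{k+2}(3) \ge A_k(2^{k+2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) and the inequalities $A_{k+1}(n) \ge 2^n \ge 2n$ follow by induction on $k$.
They give $A_{k+1}(n)=A_k(A_{k+1}(n-1)) \ge A_k(2^{n-1}) \ge A_k(n)$, which proves (2).
We have $A_k(1)=2$ and $A_k(2)=4$ for all $k$, and therefore
\[
A_{k+2}(3)=A_{k+1}(4)=A_k(A_{k+1}(3)) \ge 2A_{k+1}(3).
\]
As $A_2(3)=8$, this shows that $A_{k+1}(3) \ge 2^{k+2}$, and (3) follows.
\end{proof}

It is well known that $k \mapsto A_k(k)$ eventually dominates every primitive recursive function.
By (3), so does $k \mapsto A_k(3)$.

\section{Construction of examples}\label{construction}

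In this section, we fix integers $d \ge 2$ and $r \ge 1$ and a power $q \ge 8$ of $p$, and we set
\[
t_0:=\frac{1}{p^r(q-1)}.
\]
We construct a polynomial in $d$ variables whose threshold is just below $t_0$.

A \emph{step} in $\Np^d$ subtracts $1$ from a coordinate which is at least $2$ and multiplies another coordinate by $4$.
Note that a step multiplies the product of the coordinates by at least $2$.

\begin{defn}\label{walk def}
For a non-empty subset $I \subseteq \{1,\dots,d\}$, the \emph{$I$-height} of a point $v \in \Np^d$ is $\max_{i \in I} v_i$.
We define the \emph{$I$-walk} from $v$ by induction on $\#I$.
It is a finite sequence of points, starting at $v$ and connected by steps which change only coordinates in $I$.

If $\#I=1$, the walk consists of $v$ alone.
If $\#I \ge 2$, let $c \in I$ be an index at which $v$ attains its $I$-height, and set $J:=I \setminus \{c\}$.
First perform the $J$-walk from $v$.
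Then repeat the following as long as the $c$-th coordinate is at least $2$:
make the step which lowers the $c$-th coordinate and multiplies a largest coordinate in $J$ by $4$, and perform the $J$-walk from the resulting point.
Ties are always broken in favor of the smallest index.

We call $c$ the \emph{counter} of the $I$-walk, and we call the successive $J$-walks its \emph{rounds}, numbered $0,1,\dots,v_c-1$.
\end{defn}

Each point of the $I$-walk belongs to exactly one round, and the $c$-th coordinate equals $v_c-j$ throughout round $j$.

\begin{lem}\label{walk basic}
Consider an $I$-walk whose first and last points have $I$-heights $X$ and $B$, respectively.
\begin{enumerate}
\item[$(1)$] Every point of the walk has $I$-height at most $B$.
\item[$(2)$] Assume that $\#I \ge 2$, and let $B_j$ be the $J$-height at the end of round $j$.
For $m \ge 1$, round $j+m$, if it exists, starts at $J$-height at least $4^mB_j$.
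\item[$(3)$] If $X \ge 2m$ for an integer $m \ge 1$, then at some point of the walk all coordinates in $I$ are at least $m$.
\item[$(4)$] If $k:=\#I \ge 2$ and $X \ge n+1$ for an integer $n \ge 1$, then $B \ge A_k(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $\#I$, at most one coordinate in $I$ differs from $1$ at the last point.
Hence $B$ is the product of the coordinates in $I$ at that point.
This product increases along the walk, which proves (1).

Round $j+1$ starts at $J$-height $4B_j$, so that $B_{j+1} \ge 4B_j$ by (1). This gives (2).

Assertion (3) is clear if $\#I=1$.
Otherwise, round $m$ exists, and during this round the counter has the value $X-m \ge m$.
By (2), this round starts at $J$-height at least $4^m \ge 2m$, and we conclude by induction on $\#I$.

For (4), we claim that $B_{j+1} \ge A_{k-1}(B_j)$.
If $k=2$, then $B_{j+1}=4B_j \ge A_1(B_j)$.
If $k \ge 3$, the claim follows by induction on $k$, because $4B_j \ge B_j+1$.
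Therefore $B \ge B_n \ge A_{k-1}^n(1)=A_k(n)$.
\end{proof}

From now on, let $s^0,s^1,\dots,s^L \in \Np^d$ be the $\{1,\dots,d\}$-walk from $s^0:=p^r\one$.
By Lemma \ref{walk basic} (4), we have
\begin{equation}\label{long}
p^rq^L \ge p^r4^L \ge \max_c s^L_c \ge A_d(p^r-1).
\end{equation}
We set $s^{L+1}:=s^L$ and
\[
a^i:=qs^i-s^{i+1} \qquad (0 \le i \le L).
\]
Since $s^{i+1} \le 4s^i$ and $q \ge 8$, we have $a^i \ge (q/2)s^i$.

The map $v \mapsto qv-a^i$ sends $s^i$ to $s^{i+1}$.
The key point is that applying this map at another point of the walk either leaves $\Np^d$ or skips a part of the walk.

\begin{prop}\label{key}
Let $0 \le i,j \le L$, and assume that $v:=qs^j-a^i$ satisfies $v \ge \one$.
Then $i \le j$.
If $i<j$, then $v \le s^k$ for some $k$ with $j+2 \le k \le L$.
\end{prop}

\begin{proof}
Suppose that $i>j$.
In passing from $s^j$ to $s^i$, the product of the coordinates is multiplied by at least $2^{i-j}$, and at most $i-j$ coordinates increase.
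Hence $s^i_c \ge 2s^j_c$ for some $c$.
It follows that $v_c \le qs^j_c-(q/2)s^i_c \le 0$, which is a contradiction.

Now suppose that $i<j$.
Among the nested walks occurring in Definition \ref{walk def}, take an $I$-walk containing both $s^i$ and $s^j$ with $\#I$ minimal.
Then $\#I \ge 2$, and $s^i$ lies in an earlier round than $s^j$.
Let $c$ be the counter and $J:=I \setminus \{c\}$.
The point $s^{i+1}$ also belongs to this $I$-walk, and
\[
v=q(s^j-s^i)+s^{i+1}.
\]
Thus $v$ has the same coordinates outside $I$ as every point of the $I$-walk.
Moreover, since $s^{i+1}_c \le s^i_c$ and $s^i_c-s^j_c \ge 1$, we have
\[
1 \le v_c \le s^j_c-(q-1)(s^i_c-s^j_c) \le s^j_c-(q-1).
\]
So there is a round in which the counter has the value $v_c$, and it comes at least $q-1$ rounds after the round of $s^j$.

Let $B$ be the $J$-height at the end of the round of $s^j$.
By Lemma \ref{walk basic} (1), all coordinates of $v$ in $J$ are at most $qB$.
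By Lemma \ref{walk basic} (2), the round with counter value $v_c$ starts at $J$-height at least $4^{q-1}B \ge 2qB$.
By Lemma \ref{walk basic} (3), it contains a point $s^k$ whose coordinates in $J$ are all at least $qB$.
Then $v \le s^k$ and $k \ge j+q-1 \ge j+2$.
\end{proof}

Given a sequence $(i_1,\dots,i_m)$ in $\{0,\dots,L\}$, we define $v^0:=s^0$ and $v^n:=qv^{n-1}-a^{i_n}$ for $1 \le n \le m$.
We call the sequence \emph{admissible} if $v^m \ge \one$.

\begin{lem}\label{admissible}
An admissible sequence has at most $L$ entries different from $L$.
For each $m \ge L$, there is exactly one admissible sequence of length $m$ with $L$ such entries, namely $(0,1,\dots,L-1,L,\dots,L)$.
\end{lem}

\begin{proof}
The displayed sequence is admissible, because it has $v^m=s^L$.
Let $(i_1,\dots,i_m)$ be any admissible sequence.
Since $qv^{n-1} \ge v^n$, we have $v^n \ge \one$ for all $n$.

We choose integers $k_n \le L$ with $v^n \le s^{k_n}$ inductively, starting from $k_0=0$.
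As $\one \le v^n \le qs^{k_{n-1}}-a^{i_n}$, Proposition \ref{key} leaves three cases.
\begin{itemize}
\item If $i_n=k_{n-1}=L$, we take $k_n=L$.
\item If $i_n=k_{n-1}<L$, we take $k_n=k_{n-1}+1$.
\item If $i_n<k_{n-1}$, we can take $k_n \ge k_{n-1}+2$.
\end{itemize}
Each entry different from $L$ increases $k_n$, so there are at most $L$ such entries.
If there are exactly $L$, then the third case never occurs, and this determines the sequence.
\end{proof}

\begin{thm}\label{example}
The polynomial $h:=\sum_{i=0}^{L-1} x^{a^i} \in \F_p[x_1,\dots,x_d]$ satisfies
\[
t_0(1-q^{-L})<\fpt(h) \le t_0(1-q^{-L-1}).
\]
In particular, $0<t_0-\fpt(h)<1/A_d(p^r-1)$.
\end{thm}

\begin{proof}
Set $N_m:=1+q+\dots+q^{m-1}$, so that $N_m/(p^rq^m)=t_0(1-q^{-m})$.
We have
\begin{equation}\label{expand}
h^{N_m}=\prod_{n=1}^m \Bigl( \sum_{i=0}^{L-1} x^{q^{m-n}a^i} \Bigr)=\sum_{0 \le i_1,\dots,i_m<L} x^{p^rq^m\one-v^m},
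\end{equation}
where $v^m$ is the vector attached to $(i_1,\dots,i_m)$.
A term of this sum lies outside $\m^{[p^rq^m]}$ exactly when the sequence is admissible.
By Lemma \ref{admissible}, there is exactly one such term for $m=L$, and there is none for $m=L+1$.
The first assertion now follows from Lemma \ref{fpt basic} (2), and the second from \eqref{long}.
\end{proof}

\begin{eg}
Let $p=d=r=2$ and $q=8$, so that $t_0=1/28$.
The walk is $(4,4)$, $(3,16)$, $(2,64)$, $(1,256)$, and
\[
h=x_1^{29}x_2^{16}+x_1^{22}x_2^{64}+x_1^{15}x_2^{256}, \qquad \frac{1-8^{-3}}{28}<\fpt(h) \le \frac{1-8^{-4}}{28}.
\]
\end{eg}

\begin{cor}[Lower bound in Theorem \ref{1.3}]\label{lower}
For $d \ge 2$ and $b \ge p^4$, we have
\[
G(\TT_{d,p},b) \ge A_d(\lfloor b/p^4 \rfloor).
\]
In particular, $d \mapsto G(\TT_{d,p},3p^4)$ has no primitive recursive upper bound.
\end{cor}

\begin{proof}
Take $q=p^3$, and let $r \ge 1$ be the largest integer with $p^{r+3} \le b$.
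Then $t_0$ has denominator at most $b$.
Since $p^r>b/p^4$, we have $p^r-1 \ge \lfloor b/p^4 \rfloor$, and Theorem \ref{example} applies.
\end{proof}

\section{Effective results}

We first attach lattice points to a set of numbers which contains the threshold.
One may think of these numbers as $F$-jumping numbers, but we do not need test ideals.

\begin{prop}\label{label}
Let $(R,\D)$, $\fa$, $d$ and $q$ be as in Lemma \ref{Fedder}, and assume that $\lambda_*:=\fpt(R,\D;\fa)$ is positive.
Then there exist a subset $\Lambda \subseteq \R_{>0}$ and a map $s: \Lambda \to \Np^d$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\lambda_* \in \Lambda$ and $s(\lambda_*)=\one$.
\item[$(2)$] If $\lambda \in \Lambda$, then $q\lambda \in \Lambda$ and $|s(q\lambda)| \le q|s(\lambda)|$.
\item[$(3)$] If $\lambda \in \Lambda$ and $\lambda>d$, then $\lambda-1 \in \Lambda$ and $|s(\lambda-1)| \le |s(\lambda)|$.
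\item[$(4)$] If $\lambda,\lambda' \in \Lambda$ and $\lambda>\lambda'$, then $s(\lambda) \not\le s(\lambda')$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $S$, $u$ and $\fb=(g_1,\dots,g_d)$ as in Lemma \ref{Fedder}.
We work in the $S$-module
\[
E:=H^d_{\n}(S)=\bigoplus_{v \in \Np^d} k \cdot x^{-v},
\]
in which $x^w \cdot x^{-v}$ equals $x^{-(v-w)}$ if $v-w \ge \one$, and is zero otherwise.
Define an additive map $\theta: E \to E$ by
\[
\theta\Bigl(\sum_v \kappa_v x^{-v}\Bigr):=u \cdot \sum_v \kappa_v^q x^{-qv}.
\]
It satisfies $\theta(g\eta)=g^q\theta(\eta)$ for $g \in S$ and $\eta \in E$.

We order $\Np^d$ first by $|v|$ and then lexicographically.
This is a well-ordering compatible with translations.
The \emph{leading exponent} of a non-zero element $\eta=\sum \kappa_vx^{-v}$ is the largest $v$ with $\kappa_v \neq 0$.
We set $\deg \eta:=|v|$ for this $v$, and $\deg 0:=0$.
Then $\deg(g\eta) \le \deg \eta$, $\deg \theta(\eta) \le q\deg \eta$ and $\n^{\deg \eta}\eta=0$.

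For $\eta \in E$, we define
\[
\mu_n(\eta):=\min\{ m \ge 0 \mid \fb^m\theta^n(\eta)=0 \}, \qquad c(\eta):=\limsup_{n \to \infty} \frac{\mu_n(\eta)}{q^n}.
\]
We have $0 \le c(\eta) \le \deg \eta$, and it is immediate from the definition that
\begin{equation}\label{c basic}
c(\eta+\eta') \le \max\{c(\eta),c(\eta')\}, \qquad c(g\eta) \le c(\eta), \qquad c(\theta(\eta))=q\,c(\eta).
\end{equation}
Let $\Lambda$ be the set of positive values of $c$.
For $\lambda \in \Lambda$, let $s(\lambda)$ be the smallest leading exponent of an element $\eta$ with $c(\eta)=\lambda$.
Note that $|s(\lambda)|$ is the smallest degree of such an element.

We have $\theta^n(x^{-\one})=u^{1+q+\dots+q^{n-1}}x^{-q^n\one}$, and the annihilator of $x^{-q^n\one}$ is $\n^{[q^n]}$.
So $c(x^{-\one})=\lambda_*$ by Lemma \ref{Fedder}, which proves (1).
Assertion (2) follows by applying $\theta$.

We next prove (3).
If $m \ge dq^n$, then $\fb^m=\fb^{m-q^n}\fb^{[q^n]}$ by the pigeonhole principle.
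For such $m$, we therefore have $\fb^m\theta^n(\eta)=0$ if and only if $\fb^{m-q^n}\theta^n(g_i\eta)=0$ for all $i$.
In other words,
\[
\max\{\mu_n(\eta),\,dq^n\}=\max\{q^n+\max_i \mu_n(g_i\eta),\,dq^n\}.
\]
Dividing by $q^n$ and taking the limit superior, we get
\[
\max\{c(\eta),\,d\}=\max\{1+\max_i c(g_i\eta),\,d\}.
\]
If $c(\eta)>d$, then $c(g_i\eta)=c(\eta)-1$ for some $i$. Since $\deg(g_i\eta) \le \deg \eta$, this proves (3).

Finally, let $\lambda>\lambda'$, and suppose that $w:=s(\lambda')-s(\lambda)$ has non-negative entries.
Take $\eta$ and $\eta'$ with $c(\eta)=\lambda$ and $c(\eta')=\lambda'$ whose leading exponents are $s(\lambda)$ and $s(\lambda')$.
Then $x^w\eta'$ has leading exponent $s(\lambda)$.
Choose $\kappa \in k$ so that the leading terms cancel in $\eta'':=\eta-\kappa x^w\eta'$.
Since $c(\kappa x^w\eta') \le \lambda'<\lambda$, it follows from \eqref{c basic} that $c(\eta'')=\lambda$.
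In particular $\eta'' \neq 0$, and its leading exponent is smaller than $s(\lambda)$.
This contradiction proves (4).
\end{proof}

The following is the form of Dickson's lemma that we need (cf.\ \cite{McA84}, \cite{FFSS11}).

\begin{lem}\label{Dickson}
Let $d \ge 3$, $M$ and $Q$ be integers with $2 \le Q \le 2^M$.
Let $v^0,\dots,v^{\ell-1} \in \Np^d$ be a sequence such that $|v^0| \le M$, $|v^{n+1}| \le Q|v^n|$ for all $n$, and $v^i \not\le v^j$ whenever $i<j$.
Then $\ell \le A_d(6M)^d$.
\end{lem}

\begin{proof}
We may assume that $\ell \ge 1$, and then $M \ge |v^0| \ge d$.
The points $v^n$ are distinct, so it suffices to show that all their coordinates are at most $A_d(6M)$.

Let $Y_n$ be the largest coordinate occurring in $v^0,\dots,v^n$, and set $P:=dQ$.
Then $|v^{n+1}| \le PY_n$ and $Y_{n+1} \le PY_n$.
We define functions $H_k: \Np \to \Np$ by
\[
H_1(y):=Py, \qquad H_{k+1}(y):=H_k^{2Py}(y).
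\]
They are increasing and satisfy $y<H_k(y) \le H_{k+1}(y)$.

A \emph{$k$-cell} is a subset of $\Np^d$ obtained by prescribing the values of $d-k$ coordinates.
If $v$ lies in a $k$-cell $C$ with $k \ge 1$, then $\{ w \in C \mid v \not\le w \}$ is the union of at most $|v|$ cells of dimension $k-1$.
Each of them is obtained by prescribing, for one more coordinate $w_i$, a value less than $v_i$.
We refer to replacing $C$ by these cells as \emph{splitting $C$ at $v$}.

We construct finite lists $\CC_n$ of cells of dimension at most $d-1$ such that all prescribed values are at most $Y_n$ and the cells cover the set
\[
\{ w \in \Np^d \mid v^i \not\le w \textup{ for all } i \le n \}.
\]
The list $\CC_0$ is obtained by splitting $\Np^d$ at $v^0$.
If $Y_{n+1}=Y_n$, we set $\CC_{n+1}:=\CC_n$.
If $Y_{n+1}>Y_n$, we take a cell of $\CC_n$ containing $v^{n+1}$.
Its dimension $k$ is positive, because some coordinate of $v^{n+1}$ exceeds $Y_n$.
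We obtain $\CC_{n+1}$ by splitting this cell at $v^{n+1}$.

Let $m_j$ be the number of $j$-cells in $\CC_n$, and set
\[
\Psi_n:=H_{d-1}^{m_{d-1}} \circ \dots \circ H_1^{m_1}(Y_n).
\]
We claim that $\Psi_{n+1} \le \Psi_n$.
We may assume that a $k$-cell is split.
If $k=1$, then $m_1$ drops by one and $Y_{n+1} \le H_1(Y_n)$, so the claim is clear.
Let $k \ge 2$, and set
\[
m:=m_1+\dots+m_{k-1}, \qquad X:=H_{k-1}^{m_{k-1}} \circ \dots \circ H_1^{m_1}(Y_n) \ge Y_n+m.
\]
Let $X'$ be the number defined in the same way from $\CC_{n+1}$ and $Y_{n+1}$.
At most $PY_n$ cells of dimension $k-1$ have been added, and hence
\[
X' \le H_{k-1}^{PY_n+m+1}(Y_n) \le H_{k-1}^{2PX}(X)=H_k(X).
\]
Since $m_k$ drops by one, the claim follows.
We conclude that $Y_n \le \Psi_n \le \Psi_0 \le H_{d-1}^M(M)$ for all $n$.

It remains to compare $H_k$ with $A_k$.
Set $K:=4P^2$. We show that
\begin{equation}\label{compare}
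K \cdot H_k(y) \le A_k(Ky) \qquad (k \ge 2,\ y \ge 1).
\end{equation}
Note that $Ky \le 2^{Ky/2} \le A_k^{Ky/2}(1)$.
For $k=2$, we have $K \cdot H_2(y)=Ky \cdot P^{2Py} \le 2^{Ky/2} \cdot 2^{2P^2y}=A_2(Ky)$.
If \eqref{compare} holds for $k$, then
\[
K \cdot H_{k+1}(y) \le A_k^{2Py}(Ky) \le A_k^{2Py+Ky/2}(1) \le A_{k+1}(Ky).
\]
This proves \eqref{compare}.
Finally, $KM=4d^2Q^2M \le 4M^3 \cdot 4^M \le 2^{5M} \le A_{d-1}^{5M}(1)$.
Since $d-1 \ge 2$, we obtain
\[
H_{d-1}^M(M) \le A_{d-1}^M(KM) \le A_{d-1}^{6M}(1)=A_d(6M). \qedhere
\]
\end{proof}

\begin{thm}[Theorem \ref{1.4}]\label{effective}
Let $d \ge 3$ be an integer and $q=p^e>1$.
Let $(R,\D)$ be a sharply $F$-pure pair such that $R$ has embedding dimension at most $d$ and $(q-1)(K_R+\D)$ is Cartier.
Let $\fa \subsetneq R$ be an ideal and $a,b>0$ be integers.
If $\epsilon:=a/b-\fpt(R,\D;\fa)$ is positive, then
\[
1/\epsilon \le A_d(7qd^2b).
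\]
\end{thm}

\begin{proof}
Set $\lambda_*:=\fpt(R,\D;\fa)$ and $M:=qd^2b$.
If $\lambda_*=0$, then $1/\epsilon \le b$ and there is nothing to prove.
We assume that $\lambda_*>0$ and take $\Lambda$ and $s$ as in Proposition \ref{label}.

Let $r$ be the least integer with $q^r \ge db$, and set $T:=q^ra/b$.
Then $T \ge d$ and $dq^r \le M$.
The largest power of $p$ dividing $b$ is at most $q^r$, so the denominator of $T$ is prime to $p$.
Hence there is an integer $w$ with $1 \le w \le b$ such that $Q:=q^w$ satisfies $(Q-1)T \in \Z$.
We have $Q \le 2^{qb} \le 2^M$.

Let $\ell \ge 0$ be the least integer with $Q^{\ell}q^r\epsilon \ge 1$.
For $0 \le n<\ell$, we set
\[
\lambda_n:=T-Q^nq^r\epsilon.
\]
These numbers are strictly decreasing and greater than $d-1$, and they satisfy
\[
\lambda_0=q^r\lambda_*, \qquad \lambda_{n+1}=Q\lambda_n-(Q-1)T.
\]
Thus $\lambda_{n+1}$ is obtained from $\lambda_n$ by multiplying by $q$ repeatedly, and then repeatedly subtracting $1$ from a number greater than $d$.
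By Proposition \ref{label} (1), (2) and (3), all $\lambda_n$ belong to $\Lambda$, and
\[
|s(\lambda_0)| \le dq^r \le M, \qquad |s(\lambda_{n+1})| \le Q|s(\lambda_n)|.
\]
By Proposition \ref{label} (4), we have $s(\lambda_i) \not\le s(\lambda_j)$ for $i<j$.
Lemma \ref{Dickson} now gives $\ell \le N^d$, where $N:=A_d(6M)$.

Since $N \ge 12M>d$, we have $M(1+\ell) \le N^{d+1} \le 2^{N^2} \le 2^{2^N}$.
By Lemma \ref{Ack} (2), we conclude that
\[
1/\epsilon \le q^rQ^{\ell} \le 2^{M(1+\ell)} \le 2^{2^{2^N}} \le A_d(6M+3) \le A_d(7M). \qedhere
\]
\end{proof}

\begin{cor}[Upper bound in Theorem \ref{1.3}]\label{upper}
For $d \ge 3$ and $b \ge 1$, we have
\[
G(\TT_{d,p},b) \le G(\TTid_{d,p},b) \le A_d(7pd^2b).
\]
\end{cor}

\begin{proof}
The first inequality holds because $\TT_{d,p} \subseteq \TTid_{d,p}$.
For the second, apply Theorem \ref{effective} to regular local rings, with $\D=0$ and $q=p$.
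\end{proof}

\begin{rem}
For $d=2$, Corollary \ref{lower} gives an exponential lower bound, while Theorem \ref{effective} gives the upper bound $A_3(63pb)$.
We do not determine the order of growth in this case.
\end{rem}

We close this section with an application to perturbations (cf.\ \cite{HNW18}).
The bound does not depend on the ideal, and the singularity need not be isolated.

\begin{cor}\label{madic}
Let $p$ be a prime number and $d \ge 3$ be an integer.
\begin{enumerate}
\item[$(1)$] Let $\fa$ and $\fa'$ be proper ideals of a $d$-dimensional $F$-finite regular local ring $(R,\m)$ of characteristic $p$, and let $t>0$ be a rational number with denominator at most $b$.
If $\fpt(\fa) \ge t$ and $\fa+\m^N=\fa'+\m^N$ for some $N>d \cdot A_d(7pd^2b)$, then $\fpt(\fa') \ge t$.
\item[$(2)$] For every $b \ge p^4$, the conclusion of $(1)$ can fail for $N=A_d(\lfloor b/p^4 \rfloor)$, even if $\fa$ and $\fa'$ are principal.
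\end{enumerate}
\end{cor}

\begin{proof}
In the situation of (1), Lemma \ref{fpt basic} (3) gives $t \le \fpt(\fa'+\m^N) \le \fpt(\fa')+d/N$.
The assertion then follows from Corollary \ref{upper}.

For (2), choose $q$ and $r$ as in the proof of Corollary \ref{lower}, and use the notation of Section \ref{construction}.
Over the field $\F_p(z)$ of rational functions, set $f:=h+zx^{a^L}$.
By \eqref{long}, we have $f-h \in \m^N$.
For $m \ge L$, expand $f^{N_m}$ as in \eqref{expand}.
By Lemma \ref{admissible}, the coefficient of $z^{m-L}$ has exactly one term outside $\m^{[p^rq^m]}$.
Hence $\fpt(f)>t_0(1-q^{-m})$ for all $m \ge L$, and so $\fpt(f) \ge t_0>\fpt(h)$.
\end{proof}

\section{The gap below a fixed number}

In this section, we fix a rational number $t>0$, say with denominator $b$.
For all sufficiently large $d$ we have $7pd^2b \le 2^{d+2}$.
For these $d$, Corollary \ref{upper} and Lemma \ref{Ack} (3) show that
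\begin{equation}\label{fixed upper}
\frac{1}{\gap(\TT_{d,p},t)} \le \frac{1}{\gap(\TTid_{d,p},t)} \le A_{d+2}(3).
\end{equation}
To get lower bounds, we move the examples of Section \ref{construction} from $t_0$ to $t$, using a number of new variables that is independent of $d$.

\begin{thm}[Theorem \ref{1.5} (1)]\label{fixed ideal}
There is an integer $c$ such that
\[
A_{d-c}(3) \le \frac{1}{\gap(\TTid_{d,p},t)} \le A_{d+2}(3)
\]
for all sufficiently large $d$.
\end{thm}

\begin{proof}
Take $q=p^3$, and choose $r$ so that $p^r \ge 4$ and $t_0=1/(p^r(q-1))$ is less than $t$.
Write $t-t_0=c/m$ with integers $c,m>0$.
For $d \ge c+2$, let $h \in \F_p[x_1,\dots,x_{d-c}]$ be the polynomial of Theorem \ref{example}, and set
\[
\fa:=(h,y_1^m,\dots,y_c^m) \subseteq \F_p[x_1,\dots,x_{d-c},y_1,\dots,y_c].
\]
A product $h^jy_1^{mj_1} \cdots y_c^{mj_c}$ lies outside $\m^{[p^n]}$ if and only if each of its $c+1$ factors does.
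By Lemma \ref{fpt basic} (1), we get $\fpt(\fa)=\fpt(h)+c/m$.
Hence $0<t-\fpt(\fa)<1/A_{d-c}(3)$ by Theorem \ref{example}.
The upper bound is \eqref{fixed upper}.
\end{proof}

\begin{thm}[Theorem \ref{1.5} (2)]\label{fixed principal}
Assume that $t \le 1$.
\begin{enumerate}
\item[$(1)$] If $\sigma_n(t) \le t$ for some $n \ge 1$, then $\gap(\TT_{d,p},t) \ge \sigma_n(t)/p^n$ for all $d$.
\item[$(2)$] If $\sigma_n(t)>t$ for all $n \ge 1$, then there is an integer $c$ such that
\[
A_{d-c}(3) \le \frac{1}{\gap(\TT_{d,p},t)} \le A_{d+2}(3)
\]
for all sufficiently large $d$.
\end{enumerate}
\end{thm}

\begin{proof}
In the situation of (1), set $m:=p^nt-\sigma_n(t) \in \{0,\dots,p^n-1\}$.
The assumption means that $t \le m/(p^n-1)$.
By Lemma \ref{fpt basic} (4), the interval $(m/p^n,t)$ does not meet $\TT_{d,p}$, which proves (1).

For (2), it suffices by \eqref{fixed upper} to prove the lower bound.
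We first choose some data which depend only on $p$ and $t$.
The digits of $t$ are eventually periodic and not eventually zero.
So there are integers $r,e \ge 1$ such that $p^r \ge 4$, $q:=p^e \ge 8$ and $t^{(r+ej)} \ge 1$ for all $j \ge 1$.
Set $\delta_n:=1$ if $n \in \{r+e,r+2e,\dots\}$, and $\delta_n:=0$ otherwise.
Then
\[
\delta_n \le t^{(n)}, \qquad \sum_{n \ge 1} \delta_np^{-n}=\frac{1}{p^r(q-1)}=t_0.
\]
Since $t$ has finitely many tails, we can choose integers $D_0>D_1>0$, both divisible by the denominators of $t$ and $t_0$, such that $D_1\sigma_n(t) \ge D_0t$ for all $n \ge 1$.
We define
\[
c:=D_0(t-t_0)+D_1t_0.
\]
This is a positive integer, and $c \le D_0t$.

For $d \ge c+2$, let $h \in \F_p[x_1,\dots,x_{d-c}]$ and $L$ be as in Theorem \ref{example}.
We consider the polynomial
\[
f:=g_0(y)+g_1(y)h(x), \qquad g_i:=\sum_{|\alpha|=D_i} z_{\alpha}y^{\alpha},
\]
where $y=(y_1,\dots,y_c)$ and the coefficients $z_{\alpha} \in \overline{\F}_p$ are general.
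Set $n_0:=r+eL$. By \eqref{long}, we have $p^{n_0} \ge A_{d-c}(3)$, so it is enough to show that
\[
t-p^{-n_0}<\fpt(f)<t.
\]

Suppose that $f^m \notin \m^{[p^n]}$.
Then $g_0^{m-j}g_1^jh^j \notin \m^{[p^n]}$ for some $j$.
This forces $j<p^n\fpt(h)$ and, by considering the degree in $y$, also $D_0(m-j)+D_1j<cp^n$.
It follows from Lemma \ref{fpt basic} (1) that
\[
D_0\,\fpt(f) \le c+(D_0-D_1)\fpt(h)<c+(D_0-D_1)t_0=D_0t.
\]

For the other inequality, we set
\[
w_n:=D_0(t^{(n)}-\delta_n)+D_1\delta_n, \qquad W_n:=\sum_{m>n} w_mp^{n-m}.
\]
Then $W_0=c$ and $W_n=pW_{n-1}-w_n$, so each $W_n$ is an integer.
For $n \ge 1$, we have
\[
pW_{n-1} \ge W_n \ge D_1\sigma_n(t) \ge D_0t \ge c.
\]
Starting from $v^0=\one$, we can therefore choose $v^n \in \Np^c$ inductively so that $v^n \le pv^{n-1}$ and $|v^n|=W_n$.
The monomial $y^{pv^{n-1}-v^n}$ has degree $w_n$.
We factor it into $t^{(n)}-\delta_n$ monomials of degree $D_0$ and $\delta_n$ monomials of degree $D_1$, and we let $m_{\alpha,n}$ be the number of factors equal to $y^{\alpha}$.
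Set
\[
m_{\alpha}:=\sum_{n=1}^{n_0} m_{\alpha,n}p^{n_0-n}, \qquad \nu:=\sum_{\alpha} m_{\alpha}=\sum_{n=1}^{n_0} t^{(n)}p^{n_0-n} \ge p^{n_0}t-1.
\]
Since $\sum_{\alpha} m_{\alpha,n}=t^{(n)}<p$, the integers $m_{\alpha}$ add up without carrying in base $p$.
Hence the multinomial coefficient $\nu!/\prod_{\alpha} m_{\alpha}!$ is prime to $p$.
If we regard the $z_{\alpha}$ as indeterminates, the coefficient of $\prod_{\alpha} z_{\alpha}^{m_{\alpha}}$ in $f^{\nu}$ is thus a non-zero scalar multiple of
\[
y^{p^{n_0}\one-v^{n_0}} \cdot h^{1+q+\dots+q^{L-1}}.
\]
By Theorem \ref{example} and Lemma \ref{fpt basic} (2), this element does not lie in the monomial ideal $\m^{[p^{n_0}]}$.
So $f^{\nu} \notin \m^{[p^{n_0}]}$ for general values of the $z_{\alpha}$, and we obtain $\fpt(f)>\nu/p^{n_0} \ge t-p^{-n_0}$.
\end{proof}

\end{document}
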